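\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}

\title{Dunwoody manifolds as branched coverings:\\ a proof by coning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short and elementary proof of a theorem of
Grasselli and Mulazzani: every Dunwoody manifold is a cyclic covering
of $\mathbf S^3$, of $\mathbf S^1\times\mathbf S^2$ or of a lens space,
branched over a genus one 1-bridge knot. The rotation of the Heegaard
surface is extended by coning. The knot is then the suspension of the
two fixed points, and its bridge discs are cones over arcs. No theorem
on group actions, no orbifold and no group presentation is needed.
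\end{abstract}

\section{Introduction and preliminaries}

Many cyclic branched coverings of knots have Heegaard diagrams with a
rotational symmetry, and therefore have cyclically presented fundamental
groups. Starting from the diagrams, Dunwoody \cite{Du} described a family
depending on six integers, and conjectured that the members of a large
subfamily represent cyclic coverings of $\mathbf S^3$ branched over knots.
This was proved by Grasselli and Mulazzani \cite{GM} and, independently,
by Song and Kim \cite{SK} (see also \cite{CRS}; we know the last two papers
only through the accounts in \cite{GM} and \cite{CFLPP}). The main result
of \cite{GM} applies to the whole family: each of its manifolds is a
cyclic covering of a manifold of Heegaard genus at most one, branched
over a genus one 1-bridge knot. Our purpose is to give a simpler proof
of that result, which is Theorem~\ref{main} below.

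The proof in \cite{GM} has three stages. The symmetry is extended to the
two handlebodies by appeal to \cite{RZ}. The quotients and their singular
sets are then recognized through the theory of handlebody orbifolds
\cite{Zi}. Finally, the base manifold is identified by means of the
cyclic presentation and the exponent-sum of its defining word. We
replace the first two stages by a single observation: a handlebody is
built from its meridian curves by taking cones, and taking cones commutes
with taking quotients. The action, its quotient, the knot and the bridge
discs can all be read off from this. The third stage becomes the count
of one intersection number.

The plan of dividing the Heegaard splitting by its symmetry comes from
\cite{GM}, and so does the idea of Lemma~\ref{curves}, which we prove
again. Extension by coning is Alexander's classical trick, and describing
a knot by two points on a Heegaard diagram is standard (see \cite{OS}).
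The opposite passage, in which a branched covering is given and a Heegaard
diagram is lifted to it, appears in \cite{Mu}, \cite{CM}, \cite{Gr} and
\cite{Le}; in \cite{CM} it yields the converse of Theorem~\ref{main}.
None of these results is used here.

We work in the PL category. General references are \cite{RS} for cones
and \cite{He} for Heegaard splittings.

Let $T$ be a closed connected orientable surface of genus $g\ge1$. A
{\it complete system\/} on $T$ is a union $X$ of $g$ disjoint simple closed
curves such that $T-X$ is connected. We recall the usual construction of
the handlebody $U(X)$ having these curves as meridians, writing each disc
and ball as a cone:
\begin{itemize}
\item[-] cut $T$ along $X$, obtaining a sphere $P$ with $2g$ holes;
\item[-] attach a cone, called a {\it cap\/}, to each boundary circle of
$P$, obtaining a 2-sphere $\Sigma$;
\item[-] take the cone over $\Sigma$, which is a 3-ball $B$;
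\item[-] for each curve of $X$, glue the caps on its two copies by the
cone of the identity map of the curve.
\end{itemize}
Then $\partial U(X)=T$, and the glued caps are the meridian discs. Two
complete systems $X,Y$ on $T$ form a {\it Heegaard diagram\/} of the manifold
$U(X)\cup_T U(Y)$. When $g=1$, let $\alpha=|X\cdot Y|$ be the absolute value
of the algebraic intersection number. The manifold is then $\mathbf S^3$ if
$\alpha=1$, $\mathbf S^1\times\mathbf S^2$ if $\alpha=0$, and a lens space
$L(\alpha,\beta)$ if $\alpha>1$ (see \cite[Chapter 9]{Ro}).

A properly embedded arc in a solid torus is {\it trivial\/} if, together
with an arc in the boundary, it bounds an embedded disc. A knot is a
{\it genus one 1-bridge knot\/}, or {\it $(1,1)$-knot\/}, if it meets each
solid torus of some genus one Heegaard splitting in a single trivial arc.

To exhibit $M$ as an {\it $n$-fold cyclic covering\/} of $M'$
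{\it branched over\/} a knot $K$, we shall give an action of a cyclic group
of order $n$ on $M$, with quotient $M'$, which fixes the preimage of $K$
pointwise and is free elsewhere. Such a covering is called strongly-cyclic
in \cite{CM}.

\section{Dunwoody manifolds}

We describe the diagrams of \cite{Du}, with the conventions of \cite{GM},
in coordinates that display their symmetry. Let $\sigma=(a,b,c,n,r,s)$ be
a 6-tuple of integers with $a,b,c\ge0$, $n>0$ and $d=2a+b+c>0$.

Regard the 2-sphere as the cylinder $(\mathbf R/n\mathbf Z)\times[-2,2]$
with its ends coned off to two {\it poles\/} $N$ and $S$. For each $i$
mod $n$, remove small open discs centred at $(i,1)$ and $(i,-1)$. Their
boundaries are the {\it upper circle\/} $C'_i$ and the {\it lower circle\/}
$C''_i$. Along the segments between the centres, draw
\begin{itemize}
\item[-] $a$ parallel arcs from $C'_i$ to $C'_{i+1}$, and $a$ from $C''_i$
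to $C''_{i+1}$;
\item[-] $b$ parallel arcs from $C'_i$ to $C''_{i+1}$;
\item[-] $c$ parallel arcs from $C'_i$ to $C''_i$.
\end{itemize}
Each circle carries $d$ endpoints. Orient $C'_i$ clockwise and label its
endpoints $1,\ldots,d$, starting from the top. Orient $C''_i$
counterclockwise and label its endpoints $1-r,\ldots,d-r$ (mod $d$),
starting from the bottom. Now glue $C'_i$ to $C''_{i-s}$, matching
orientations and labels, and call the resulting curve $C_i$. The drawing
and the gluing maps are chosen once for $n=1$, and lifted for the other
values of $n$.

We obtain a closed orientable surface $T_n$ of genus $n$, with a complete
system $\Omega_n=C_1\cup\cdots\cup C_n$. The arcs join up into a union
$\Lambda_n$ of disjoint simple closed curves. If $\Lambda_n$ is also a
complete system, $\sigma$ is called {\it admissible\/}, and
$$M(\sigma)=U(\Omega_n)\cup_{T_n}U(\Lambda_n)$$
is the associated {\it Dunwoody manifold\/}. We write $T_1,\Omega_1,\Lambda_1$
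for the torus and the curves given by $\sigma_1=(a,b,c,1,r,0)$, and again
$N,S$ for its poles.

The translation $(x,y)\mapsto(x+1,y)$ respects the arcs, the labels and
the gluing. It therefore generates a cyclic group $G$ of order $n$ acting
on $T_n$, which fixes the poles and acts freely elsewhere. Reducing $x$
mod $1$ gives the orbit map $f:T_n\to T_1$, and
$$\Omega_n=f^{-1}(\Omega_1),\qquad \Lambda_n=f^{-1}(\Lambda_1).$$
The curves of $\Omega_n$ are permuted freely by $G$. Admissibility forces
the same for $\Lambda_n$.

\begin{lemma}\label{curves}
If $\sigma$ is admissible, then so is $\sigma_1$. Moreover, $G$ permutes
the curves of $\Lambda_n$ freely, and $f$ maps each of them
homeomorphically onto $\Lambda_1$.
\end{lemma}

\begin{proof}
The set $T_1-\Lambda_1=f(T_n-\Lambda_n)$ is connected. Two disjoint simple
closed curves always disconnect a torus, so $\Lambda_1$ is a single
non-separating curve. Hence $\Lambda_n\to\Lambda_1$ is an $n$-sheeted
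covering of one circle by $n$ circles. Each of these is therefore one
sheet, and $G$ permutes the sheets freely.
\end{proof}

\medskip

For admissible $\sigma$, orient a curve of $\Lambda_n$. Let $p_\sigma$ be
the number of its arcs running from an upper circle to a lower one, minus
the number running from a lower circle to an upper one. By
Lemma~\ref{curves}, the curve has exactly $d$ arcs and the count can be
made on $\Lambda_1$. Thus the choice of curve and orientation, which is
fixed in \cite{GM}, affects only the sign of $p_\sigma$.

\section{Main results}

We can now prove the theorem of Grasselli and Mulazzani
\cite[Theorem 6]{GM}.

\begin{theorem}\label{main}
Suppose that $\sigma=(a,b,c,n,r,s)$ is admissible and $n>1$, and put
$M'=M(a,b,c,1,r,0)$. There is a $(1,1)$-knot $K=K(a,b,c,r)$ in $M'$,
determined by $a,b,c,r$ alone, such that $M(\sigma)$ is an $n$-fold cyclic
covering of $M'$ branched over $K$. The manifold $M'$ is

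i) $\mathbf S^3$ when $|p_\sigma|=1$;

ii) $\mathbf S^1\times\mathbf S^2$ when $p_\sigma=0$;

iii) a lens space $L(|p_\sigma|,\beta)$ when $|p_\sigma|>1$.
\end{theorem}

\begin{proof}
Let $X$ stand for either $\Omega$ or $\Lambda$. For $k=1,n$, let
$P_k\subset\Sigma_k\subset B_k$ be the stages in the construction of
$U(X_k)$.

{\it The covering.\/} The group $G$ acts on $P_n$ with quotient $P_1$, and
by Lemma~\ref{curves} it permutes the boundary circles freely. Extend the
action by coning, first to the caps and then to $B_n$. The caps are
permuted freely, so $\Sigma_n/G=\Sigma_1$ and the action on $\Sigma_n$ is
still free away from $N$ and $S$. Consequently $B_n/G=B_1$, and the action
on $B_n$ is free away from the cone over $\{N,S\}$, an arc which is fixed
pointwise. The gluing of the caps commutes with $G$ and projects to the
gluing in $B_1$, and the resulting meridian discs are permuted freely. So
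$G$ acts on $U(X_n)$ with quotient $U(X_1)$, and the branching set is the
cone $t_X\subset B_1$ over $\{N,S\}$.

The actions on $U(\Omega_n)$ and $U(\Lambda_n)$ agree on $T_n$. Together
they make $M(\sigma)$ an $n$-fold cyclic covering of
$U(\Omega_1)\cup_{T_1}U(\Lambda_1)=M'$, branched over the knot
$$K=t_\Omega\cup t_\Lambda .$$

{\it The knot.\/} Join $N$ to $S$ by an arc $\delta$ in the connected
surface $T_1-X_1$. The cone over $\delta$ is a disc in $B_1$ bounded by
$t_X\cup\delta$. It misses the caps, so it remains embedded in $U(X_1)$.
Thus both arcs $t_X$ are trivial, and $K$ is a $(1,1)$-knot. It is built
from $T_1,\Omega_1,\Lambda_1,N,S$, which involve neither $n$ nor $s$.

{\it The base.\/} The curve $\Lambda_1$ crosses $\Omega_1$ in one direction
wherever an arc leaves the upper circle, and in the opposite direction
wherever an arc arrives at it. An arc with both ends on the upper circle
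contributes $0$ in total, as does an arc with neither end on it. Hence
$|\Omega_1\cdot\Lambda_1|=|p_\sigma|$, which gives i), ii) and iii).
\end{proof}

\medskip

\noindent{\bf Remark 1.} The proof never has to recognize a periodic map
of a ball or of a handlebody. The action is defined as a cone, so its
fixed arc is a cone over two points and is visibly unknotted.

\medskip

We close by recovering Dunwoody's conjecture in the form given in
\cite[Corollary 7]{GM}. Here too the proof can be made directly, without
the admissibility criterion of \cite{Du}. Suppose that $\sigma_1$ is
admissible, orient $\Lambda_1$, and let $p$ be the resulting value of
$p_{\sigma_1}$. Let $q$ be the number of arcs of $\Lambda_1$ running to the
right minus the number running to the left, the $c$ vertical arcs being
ignored.

\begin{corollary}\label{conjecture}
If $\sigma_1=(a,b,c,1,r,0)$ is admissible, $p=\pm1$ and $s=-pq$, then for
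every $n>1$ the 6-tuple $\sigma=(a,b,c,n,r,s)$ is admissible, and
$M(\sigma)$ is the $n$-fold cyclic covering of $\mathbf S^3$ branched over
$K(a,b,c,r)$.
\end{corollary}

\begin{proof}
Recall that $C'_j$ becomes $C_j$ and $C''_j$ becomes $C_{j+s}$. So an arc
changes the index of the curve $C_j$ by its horizontal displacement, plus
$s$ if it runs downwards and minus $s$ if it runs upwards. Along a lift of
$\Lambda_1$ the total change is $q+sp=0$. Every lift therefore closes up,
and $\Lambda_n$ has $n$ curves. Since $T_1-\Lambda_1$ is connected and $N$
has only one preimage, lifting paths joins every point of $T_n-\Lambda_n$
to $N$ within $T_n-\Lambda_n$. Hence $\sigma$ is admissible, and
Theorem~\ref{main} applies.
\end{proof}

\end{document}
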